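\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Optimal bounds for $L$-harmonic approximation]{All functions are
locally $L$-harmonic,\\ with optimal bounds on support and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a translation invariant integro-differential operator whose jump
measure has a doubling tail. We approximate any function in $C^k(B_1)$ by
smooth, compactly supported solutions of $Lu=0$ in $B_1$, and we determine
how large these solutions and their supports need to be.

For kernels comparable to that of the fractional Laplacian and targets in
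$C^{k+m}$, an error $\epsilon$ is reached with support of radius
$\exp(C\epsilon^{-1/m})$ and norm $\exp(C\epsilon^{-2/m})$. Neither exponent
can be lowered in this class.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dipierro, Savin and Valdinoci \cite{DSV}, every function in
$C^k(\overline{B_1})$ is a limit of compactly supported functions that solve
$(-\Delta)^su=0$ in $B_1$. Their proof uses the Poisson kernel and the scale
invariance of the fractional Laplacian. They ask whether the global norms of
the approximating solutions can be estimated, and whether their supports can
be kept in a fixed ball.

In this paper we prove their theorem for operators with none of this
structure, and we answer both questions in that generality. The bounds
depend only on the tail of the kernel, and they are optimal for every
doubling tail.

The heuristic picture is the following. A kernel made of $N$ exponentials
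solves a differential equation away from the origin, and this constrains the
solutions at resolution $1/N$. One exponential can imitate a given kernel
over a range of scales in which the tail drops by one half. So, to prescribe
details of size $1/N$, one should have to place data at a distance where the
tail has been halved about $N$ times. We show that going this far is always
enough.

To state the result, we consider operators of the form
\begin{equation}\label{L}
\begin{split}
Lu(x):={}&-{\rm tr}\big(AD^2u(x)\big)-b\cdot\nabla u(x)\\
&+\int_{\R^n}\big(u(x)-u(x+y)+\nabla u(x)\cdot y\,1_{B_1}(y)\big)\,d\nu(y),
\end{split}
\end{equation}
where $A\ge0$ is a symmetric matrix, $b\in\R^n$, and $\nu$ is a nonnegative
measure on $\R^n\setminus\{0\}$. The \emph{tail} of $L$ is
$$T(r):=\nu(\R^n\setminus B_r),\qquad r\ge1.$$
For some $\Lambda\ge2$, we assume the normalization
\begin{equation}\label{H1}
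|A|+|b|+\int_{\R^n}\min\{1,|y|^2\}\,d\nu(y)\le\Lambda,\qquad
T(1)\ge\Lambda^{-1},
\end{equation}
and the doubling condition
\begin{equation}\label{H2}
T(r)\le\Lambda\,T(2r)\quad\mbox{ for all }r\ge1.
\end{equation}

\begin{theorem}\label{MAIN}
Fix $k\in\N$ and $m>0$. There is $C>0$, depending only on $n$, $k$, $m$
and~$\Lambda$, with the following property. Let $L$ satisfy \eqref{H1} and
\eqref{H2}, and let $\epsilon\in(0,1)$ and $R>1$ be such that
$$T(R)\le\exp(-C\epsilon^{-1/m}).$$
Then, for every $f\in C^{k+m}(\overline{B_1})$ of norm at most $1$, there is
$u\in C^\infty_0(B_R)$ with
$$Lu=0\ \mbox{ in }B_1,\qquad \|f-u\|_{C^k(B_1)}\le\epsilon,\qquad
\|u\|_{C^k(\R^n)}\le R^{\,C\epsilon^{-1/m}}.$$
\end{theorem}

Here $\N$ contains $0$, and $C^{k+m}$ is a H\"older space if $m$ is not an
integer. Since $T(R)\to0$ as $R\to\infty$ and smooth functions are dense in
$C^k(\overline{B_1})$, Theorem~\ref{MAIN} contains the main result of
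\cite{DSV}.

If $T(r)$ is comparable to a negative power of $r$, we obtain
\begin{equation}\label{POW}
R=\exp(C\epsilon^{-1/m})\qquad\mbox{and}\qquad
\|u\|_{C^k(\R^n)}\le\exp(C\epsilon^{-2/m}).
\end{equation}
This covers all measurable kernels comparable to $|y|^{-n-2s}$, and all
stable measures, even singular or one-sided ones. One may add a diffusion, a
drift or a time derivative, since neither symmetry nor ellipticity is
required.
\medskip

Both bounds in Theorem~\ref{MAIN} are optimal up to the value of $C$. Given
an even kernel $K$, its operator is \eqref{L} with $A=0$, $b=0$ and
$d\nu=K\,dy$. In this case we call a bounded function $u$
\emph{$L$-harmonic in $B_1$} if $\int u\,L\varphi=0$ for all
$\varphi\in C_0^\infty(B_1)$.

\begin{theorem}\label{OPT}
Fix $k\in\N$ and $m>0$. Let $T_0:[1,\infty)\to(0,\infty)$ be nonincreasing,
with $T_0(\infty)=0$ and $T_0(r)/T_0(2r)$ bounded. There are $\Lambda$, $c$,
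$\epsilon_0>0$ with the following property. Let $\epsilon\in(0,\epsilon_0)$
and $R>1$ be such that
$$T_0(R)\ge\exp(-c\epsilon^{-1/m}).$$
Then there are positive radial kernels $K$, $\tilde K$, smooth away from the
origin, whose operators $L$, $\tilde L$ satisfy \eqref{H1} and \eqref{H2}
and have tails between $T_0/\Lambda$ and $\Lambda T_0$, and there are $f$,
$\tilde f$ in the unit ball of $C^{k+m}(\overline{B_1})$, such that:
\begin{itemize}
\item[(a)] if $u$ is $L$-harmonic in $B_1$ and
$\|f-u\|_{C^k(B_1)}\le\epsilon$, then
$$\|u\|_{L^\infty(\R^n)}\ge R^{\,c\epsilon^{-1/m}};$$
\item[(b)] no $u$ that is $\tilde L$-harmonic in $B_1$ and vanishes outside
$B_R$ satisfies $\|\tilde f-u\|_{C^k(B_1)}\le\epsilon$.
\end{itemize}
The kernel $K$ does not depend on $\epsilon$ or $R$. If $s,\theta\in(0,1)$
and $T_0(r)=r^{-2s}$, then, with constants depending also on $\theta$, both
kernels can be chosen to satisfy
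\begin{equation}\label{CLOSE}
(1-\theta)|y|^{-n-2s}\le K(y)\le(1+\theta)|y|^{-n-2s}.
\end{equation}
\end{theorem}

Thus the exponents $1/m$ and $2/m$ in \eqref{POW} are forced by arbitrarily
small relative perturbations of the kernel of the fractional Laplacian.
\medskip

The kernel $\tilde K$ changes with $\epsilon$, so one may still ask whether a
fixed ball suffices for a given operator. We call $R\in(1,\infty)$ a
\emph{universal radius} for $L$ if the functions $u\in C^\infty_0(B_R)$ with
$Lu=0$ in $B_1$ are dense in $C^k(\overline{B_1})$ for every $k$.

\begin{theorem}\label{RAD}
Let $s,\theta\in(0,1)$.
\begin{itemize}
\item[(i)] Suppose that $d\nu=t^{-1-2s}\,dt\,d\sigma(\omega)$ in polar
coordinates $y=t\omega$, where $\sigma\ne0$ is a finite measure on
$S^{n-1}$. Then every $R>1$ is a universal radius.
\item[(ii)] If $n=1$, every $L$ satisfying \eqref{H1} and \eqref{H2} has a
universal radius.
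\item[(iii)] If $n\ge2$, there is an even kernel, smooth away from the
origin and satisfying \eqref{CLOSE}, whose operator has no universal radius.
\end{itemize}
\end{theorem}

Let us compare these statements with earlier work. The theorem of \cite{DSV}
was extended to sums of local and fractional operators in \cite{DSV2,CDV};
see also \cite{Kr}. For the fractional Laplacian, Ghosh, Salo and Uhlmann
\cite{GSU} showed by duality and unique continuation that the exterior data
can be placed in any open set. R\"uland and Salo \cite{RS1} then bounded the
cost of $L^2$ approximation by $C\exp(C\epsilon^{-\mu})$, with an
unspecified exponent $\mu$, and they gave exponential lower bounds in
\cite{RS2}. Upper bounds of the same type hold for the fractional heat
equation \cite{RS3} and for sums of one-dimensional fractional Laplacians
\cite{GR}. For a class of stable operators, Covi, Garc\'ia-Ferrero and
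R\"uland \cite{CGR} obtained density in the energy space, with data in the
whole exterior domain of dependence.

The upper bounds just quoted rely on the extension problem or on an explicit
branch cut of the symbol. Neither is available for \eqref{L}, and unique
continuation from open sets can fail, see \cite{BS}. Our starting point is
closer to a lemma of Isakov \cite[Lemma 3.5.4]{I}, used in
\cite{RS3,GR,CGR}, which derives uniqueness from the fact that a symbol is
not meromorphic. We replace that fact by a lower bound for the approximation
of the symbol by rational functions, in the spirit of Newman's theorem on
$|x|$ \cite{N}.
\medskip

Some hypothesis on the tail is necessary. Indeed, $L=1-(1-\Delta)^{-1}$ has
a positive, exponentially decaying kernel, and $Lu=0$ in $B_1$ implies
$\Delta u=0$ there. We do not study tails that decay faster than every
power. Also, Theorem~\ref{OPT} concerns the class of operators with a given
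tail, and we do not claim that \eqref{POW} is optimal for $(-\Delta)^s$
itself.
\medskip

Theorem~\ref{MAIN} is obtained as follows.
\begin{itemize}
\item It suffices to approximate monomials of degree at most
$N\sim\epsilon^{-1/m}$ by functions $u$ for which $Lu$ is small, because
this error can be corrected.
\item If that is impossible, the moments of a separating functional give a
rational function of degree $3N$ that is close to the symbol of $L$ on many
scales near the origin.
\item Between two of these scales the rational function has no poles. Its
Laurent expansion there is incompatible with the doubling condition.
\end{itemize}

Section~\ref{S2} contains some auxiliary estimates. Theorems~\ref{MAIN},
\ref{OPT} and~\ref{RAD} are proved in Sections~\ref{S3}, \ref{S4}
and~\ref{S5} respectively.

\section{Preliminary estimates}\label{S2}

We set $\|g\|_{C^k(U)}:=\max_{|\beta|\le k}\sup_U|\partial^\beta g|$,
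$\hat g(\xi):=\int e^{-ix\cdot\xi}g(x)\,dx$ and
$$\ell:=k+n+3.$$
Functions on $\overline{B_1}$ are extended, when needed, to functions
supported in $B_2$, by a linear operator that is bounded in all $C^j$ and
H\"older norms \cite{Se}. We fix a radial $\chi\in C_0^\infty(B_1,[0,1])$
with $\chi=1$ in $B_{1/2}$, and we define $\Pi_N$ by
$\widehat{\Pi_Ng}(\xi)=\chi(\xi/N)\hat g(\xi)$. For $N\ge1$ we have the
standard estimates on $\R^n$
\begin{equation}\label{JB}
\|g-\Pi_Ng\|_{C^k}\le CN^{-m}\|g\|_{C^{k+m}},\qquad
\|\Pi_Ng\|_{C^{k+m}}\le CN^m\|g\|_{C^k}.
\end{equation}

The adjoint $L^*$ is obtained from $L$ by reflecting $b$ and $\nu$. We have
$Le^{i\xi\cdot x}=\psi(\xi)e^{i\xi\cdot x}$, where the symbol is
$$\psi(\xi):=A\xi\cdot\xi-ib\cdot\xi+
\int_{\R^n}\big(1-e^{i\xi\cdot y}+i\xi\cdot y\,1_{B_1}(y)\big)\,d\nu(y).$$
By \eqref{H1}, $|\psi(\xi)|\le C(1+|\xi|^2)$. With
$\alpha:=\log_2\Lambda\ge1$, our hypotheses also give
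\begin{equation}\label{DB}
T(r)\le\Lambda\,(r'/r)^\alpha\,T(r')\quad\mbox{and}\quad
T(r)\ge\Lambda^{-2}r^{-\alpha}\qquad\mbox{for }1\le r\le r'.
\end{equation}

We begin by solving $Lv=g$ with a smooth, compactly supported $v$. Since $L$
need not regularize, we solve in $L^2$ and mollify, using a telescoping sum
like the one in Rychkov's local reproducing formula \cite{Ry}.

\begin{lemma}\label{SOLV}
Assume \eqref{H1} and let $R>1$. For every $g\in C^\infty(\overline{B_1})$
there is $v\in C_0^\infty(B_R)$ with $Lv=g$ in $B_1$ and
$\|v\|_{C^k(\R^n)}\le C\|g\|_{C^\ell(B_1)}$, where $C$ depends only on $n$,
$k$, $\Lambda$ and $R$.
\end{lemma}

\begin{proof}
Let $\eta:=\min\{1,(R-1)/3\}$ and let $\varphi\in C_0^\infty(B_{1+\eta})$ be
real. If $|y|\ge1$, then $\varphi$ and $\varphi(\cdot+4y)$ have disjoint
supports, so
$\sqrt2\,\|\varphi\|_{L^2}\le4\|\varphi(\cdot+y)-\varphi\|_{L^2}$. Therefore
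$$\int\varphi\,L^*\varphi\ge\frac12\int\|\varphi(\cdot+y)-\varphi\|^2_{L^2}
\,d\nu(y)\ge\frac{\|\varphi\|_{L^2}^2}{16\Lambda},$$
and $\|\varphi\|_{L^2}\le16\Lambda\|L^*\varphi\|_{L^2(B_{1+\eta})}$. By the
Hahn--Banach theorem, for each $h\in L^2(\R^n)$ there is $Gh$, vanishing
outside $B_{1+\eta}$, with $\|Gh\|_{L^2}\le16\Lambda\|h\|_{L^2}$ and
$\int Gh\,L^*\varphi=\int h\varphi$ for all such $\varphi$. Choosing
$\varphi=\phi(x-\cdot)$, we find that
\begin{equation}\label{CONV}
L(\phi*Gh)=\phi*h\ \mbox{ in }B_1,\quad\mbox{for all }
\phi\in C^\infty_0(B_\eta).
\end{equation}

Take a nonnegative $\sigma\in C_0^\infty(B_\eta)$ of unit mass and let
$\sigma_j(x):=2^{jn}\sigma(2^jx)$. Set $\phi_0:=0$ and
$\hat\phi_j:=1-(1-\hat\sigma_j)^j$ for $j\ge1$. Expanding the power, we see
that $\phi_j\in C_0^\infty(B_\eta)$ and
$\|\partial^\beta\phi_j\|_{L^2}\le C_\beta2^{j(|\beta|+n+1)}$. Since
$|1-\hat\sigma_j(\xi)|\le\min\{2,2^{-j}|\xi|\}$, we also have
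$$|1-\hat\phi_j(\xi)|\le C_p\,2^{-j(p-1)}(1+|\xi|)^p\quad
\mbox{for every }p\in\N.$$
We extend $g$ and define
$$v:=\sum_{j\ge1}(\phi_j+\phi_{j-1})*G\big((\phi_j-\phi_{j-1})*g\big).$$
For every $i\in\N$, the choice $p=i+n+3$ shows that the $j$-th term has
$C^i$ norm at most $C_i2^{-j}\|g\|_{C^{i+n+3}}$. So $v$ is smooth, is
supported in $\overline{B_{1+2\eta}}$, and obeys the desired bound. By
\eqref{CONV}, $Lv=\lim_j\phi_j*\phi_j*g=g$ in $B_1$.
\end{proof}

Next, we recall that a polynomial cannot be very small on a large set.

\begin{lemma}\label{REM}
For $\delta\in(0,1)$ there is $c=c(n,\delta)>0$ such that, if $Q$ is a
complex polynomial of degree at most $d$, with $d\ge1$, having a coefficient
of modulus at least~$1$, then
$|\{\xi\in B_1:|Q(\xi)|<c^d\}|\le\delta|B_1|$.
\end{lemma}

\begin{proof}
The Remez inequality of Brudnyi and Ganzburg \cite{BG} states that
$$\sup_{B_1}|Q|\le\big(4n|B_1|/|E|\big)^d\sup_E|Q|$$
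for real $Q$ and any $E\subset B_1$ of positive measure. The complex case
follows by considering ${\rm Re}(e^{it}Q)$. In one variable, expansion in
Chebyshev polynomials bounds the coefficients of a polynomial of degree at
most $d$ by $C^d$ times its maximum on $[-1,1]$. Applying this in each
variable on a cube inscribed in $B_1$, we get $\sup_{B_1}|Q|\ge C^{-d}$.
These two inequalities give the claim.
\end{proof}

Finally, we recover the tail from the symbol. Let $q:=\lceil\alpha\rceil+1$
and define the numbers $\kappa_j$ by
$(2-2\cos t)^q=\sum_{|j|\le q}\kappa_je^{ijt}$. The left side vanishes to
order $2q\ge4$ at $t=0$, so $\sum_{|j|\le q}\kappa_j=0$ and
\begin{equation}\label{MOM}
\sum_{0<|j|\le q}\kappa_j\,j^p=0\quad\mbox{ for }1\le p\le2q-1.
\end{equation}
Since $\psi(0)=0$, it follows that
$$\Psi(\xi):=-\sum_{0<|j|\le q}\kappa_j\,\psi(j\xi)
=\int_{\R^n}\big(2-2\cos(\xi\cdot y)\big)^q\,d\nu(y).$$

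\begin{lemma}\label{PSI}
Assume \eqref{H1} and \eqref{H2}. There is $c_0=c_0(n,\Lambda)\in(0,1)$ such
that, for every $r\ge1$, the set of $\xi\in B_1$ for which
$$c_0\,T(r)\le\Psi\Big(\frac{\xi}{qr}\Big)\le c_0^{-1}\,T(r)$$
has measure at least $c_0|B_1|$.
\end{lemma}

\begin{proof}
We have $(2-2\cos t)^q\le\min\{4^q,t^{2q}\}$. So, by \eqref{DB} and
$2q\ge\alpha+1$,
$$\Psi\Big(\frac\xi{qr}\Big)\le\Lambda r^{-2q}+
\sum_{1\le2^j<r}\Big(\frac{2^{j+1}}r\Big)^{2q}T(2^j)+4^q\,T(r)\le C\,T(r)$$
for all $\xi\in B_1$. The mean of $2-2\cos(\xi\cdot z)$ over $\xi\in B_1$ is
continuous and positive for $z\ne0$, and tends to $2$ at infinity. Thus it
has a positive lower bound for $|z|\ge1/q$. By Jensen's inequality, the mean
of $\Psi(\xi/(qr))$ over $B_1$ is at least $c\,T(r)$. Together with the
upper bound, this proves the lemma.
\end{proof}

\section{Rational approximation of the symbol and proof of
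Theorem~\ref{MAIN}}\label{S3}

Throughout this section $L$ satisfies \eqref{H1} and \eqref{H2}. We first
observe that if $\psi$ is replaced by a rational function in the definition
of $\Psi$, then the growth rates strictly between $0$ and $2q$ cannot
persist over many scales.

\begin{lemma}\label{RAT}
Let $F$ be a quotient of two polynomials in one complex variable, of degree
at most $d$, with $d\ge1$. Suppose that
$$S(z):=-\sum_{0<|j|\le q}\kappa_j\,F(jz)$$
is not identically zero. Let $t_0,\dots,t_J>0$, with $t_i\ge2t_{i+1}$ and
$J\ge360\,qd$. Then there are $i<J$ and an integer $p$, with $p\le0$ or
$p\ge2q$, such that
$$\frac12\Big(\frac{t_i}{t_{i+1}}\Big)^p\le\frac{|S(t_i)|}{|S(t_{i+1})|}
\le2\Big(\frac{t_i}{t_{i+1}}\Big)^p.$$
\end{lemma}

\begin{proof}
List the nonzero zeros and poles of $S$, with multiplicity, together with
the nonzero poles of the functions $F(jz)$. The list has at most $6qd$
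entries. For an entry $\zeta$, let
$$\delta_i(\zeta):=\min\big\{1,\;|\zeta|/t_{i+1},\;t_i/|\zeta|\big\}.$$
At most two of the annuli $\mathcal A_i:=\{t_{i+1}\le|z|\le t_i\}$ contain
$\zeta$. Summing two geometric series over the others, we get
$\sum_i\delta_i(\zeta)\le6$. So we can fix $i<J$ with
$\sum_\zeta\delta_i(\zeta)\le36qd/J\le1/10$.

In particular, no entry lies in $\mathcal A_i$. We can write $S(z)$ as
$az^p$, with $a\ne0$ and $p$ an integer, times factors $(1-\zeta/z)^{\pm1}$
with $|\zeta|<t_{i+1}$ and $(1-z/\zeta)^{\pm1}$ with $|\zeta|>t_i$. Since
$|\log(1-v)|\le10|v|/9$ for $|v|\le1/10$, we obtain
$$S(z)=az^pe^{g(z)}\ \mbox{ in }\mathcal A_i,\qquad\mbox{with }|g|\le1/9.$$
This gives the claimed inequalities. It also gives $|e^g-1|<1/2$, so the
coefficient of $z^p$ in the Laurent series of $S$ on $\mathcal A_i$ is not
zero.

On the other hand, $F$ has no poles in the annuli $j\mathcal A_i$,
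$1\le j\le q$. Their union is the single annulus
$\{t_{i+1}\le|z|\le qt_i\}$, because $t_i\ge2t_{i+1}$. If $\sum_lF_lz^l$ is
the Laurent series of $F$ there, the coefficient in question equals
$-F_p\sum_{0<|j|\le q}\kappa_jj^p$. By \eqref{MOM}, $p\le0$ or $p\ge2q$.
\end{proof}

The next estimate is the central step of the paper.

\begin{proposition}\label{KEY}
There is $C_1=C_1(n,\Lambda)$ with the following property. Let $d\ge1$ be an
integer, let $P=\sum a_\gamma\xi^\gamma$ and $Q=\sum b_\gamma\xi^\gamma$ be
complex polynomials on $\R^n$ of degree at most $d$, not both zero, and let
$$M(r):=\max_\gamma\ r^{-|\gamma|}\max\{|a_\gamma|,|b_\gamma|\}.$$
Then there is $r\ge e^d$ such that
$$T(r)\ge e^{-C_1d}\qquad\mbox{and}\qquad
\sup_{|\xi|\le1/r}|P(\xi)-\psi(\xi)Q(\xi)|\ge e^{-C_1d}M(r).$$
\end{proposition}

\begin{proof}
The constants $C_2$, $C_3$, $C_4$ below depend only on $n$ and $\Lambda$,
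and $C_1$ is chosen last. Let $H:=2\Lambda(8\Lambda/c_0^2)^\alpha$. Set
$r_0:=e^d$, and let $r_{i+1}$ be the first of the numbers
$2r_i,4r_i,8r_i,\dots$ at which $T\le T(r_i)/H$. By \eqref{H2},
$T(r_{i+1})\ge T(r_i)/(H\Lambda)$. We only use the indices
$0\le i<I:=\lceil800\,qd/c_0\rceil$. For them, recalling \eqref{DB},
\begin{equation}\label{TL}
T(r_i)\ge e^{-C_2d}.
\end{equation}
If the claim fails with some $C_1\ge C_2$, then for all $i<I$
\begin{equation}\label{ABS}
|P-\psi Q|\le e^{-C_1d}M(r_i)\quad\mbox{ in }B_{1/r_i}.
\end{equation}

Let $t_i:=1/(qr_i)$. For $0<|j|\le q$, one of the polynomials
$\xi\mapsto P(jt_i\xi)$ and $\xi\mapsto Q(jt_i\xi)$ has a coefficient of
modulus at least $q^{-d}M(r_i)$. We apply Lemma~\ref{REM}, with
$\delta=c_0/(4q)$, and Lemma~\ref{PSI}. We find $E_i\subset B_1$ with
$|E_i|\ge c_0|B_1|/2$ such that, for $\xi\in E_i$ and $0<|j|\le q$,
\begin{gather}
c_0\,T(r_i)\le\Psi(t_i\xi)\le c_0^{-1}\,T(r_i),\label{E1}\\
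|P(jt_i\xi)|+|Q(jt_i\xi)|\ge e^{-C_3d}M(r_i).\label{E2}
\end{gather}
Since $|\psi|\le C$ in $B_1$, for large $C_1$ the bounds \eqref{ABS} and
\eqref{E2} imply that $|Q(jt_i\xi)|\ge e^{-C_4d}M(r_i)$. Hence
\begin{equation}\label{E3}
\Big|\frac{P(jt_i\xi)}{Q(jt_i\xi)}-\psi(jt_i\xi)\Big|\le e^{(C_4-C_1)d}.
\end{equation}

Integrating $\sum_i1_{E_i}$ over $B_1$, we find a point $\xi$ that belongs
to $E_i$ for at least $c_0I/2\ge400\,qd$ indices, which we call good. Let
$F(z):=P(z\xi)/Q(z\xi)$ and let $S$ be as in Lemma~\ref{RAT}. If $C_1$ is
large, \eqref{TL} and \eqref{E3} give
$|S(t_i)-\Psi(t_i\xi)|\le c_0T(r_i)/2$ for every good $i$. So, by
\eqref{E1},
$$\frac{c_0}2\,T(r_i)\le|S(t_i)|\le\frac2{c_0}\,T(r_i).$$
We apply Lemma~\ref{RAT} to the numbers $t_i$ with $i$ good. We obtain good
indices $i<i'$ and an integer $p$, with $p\le0$ or $p\ge2q$, such that
$X:=r_{i'}/r_i$ and $\Theta:=T(r_i)/T(r_{i'})$ satisfy
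$$c_0^2\,\Theta/8\le X^p\le8\,\Theta/c_0^2.$$
By construction and by \eqref{DB}, we also have
$H\le\Theta\le\Lambda X^\alpha$. If $p\le0$, we get $H\le8/c_0^2$. If
$p\ge2q\ge\alpha+1$, we get $X\le8\Lambda/c_0^2$, and so
$H\le\Lambda(8\Lambda/c_0^2)^\alpha$. Both conclusions contradict the choice
of $H$.
\end{proof}

By duality, Proposition~\ref{KEY} yields very accurate approximations of
monomials.

\begin{proposition}\label{MON}
There are $C_0$, $N_0$ and $C$, depending only on $n$, $k$ and $\Lambda$,
with the following property. Let $N\ge N_0$ be an integer, let
$|\beta|\le N$, and let $R>1$ satisfy $T(R)\le e^{-C_0N}$. Then $R\ge e^N$,
and there is $u_\beta\in C^\infty_0(B_R)$ with $Lu_\beta=0$ in $B_1$,
$$\|u_\beta-x^\beta/\beta!\|_{C^k(B_1)}\le Ce^{-N^2}\qquad\mbox{and}\qquad
\|u_\beta\|_{C^k(\R^n)}\le2R^{3N}.$$
\end{proposition}

\begin{proof}
In this proof, constants denoted by $C$ do not depend on $C_0$ or $N$. We
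take $N_0\ge\ell$. If $C_0$ is large, then $R\ge e^N\ge4$ by \eqref{DB}.

Consider the space of pairs of complex functions in
$C^\infty(\overline{B_1})$, normed by the larger of the two $C^\ell(B_1)$
norms, and its convex balanced subset
$$\mathcal C:=\big\{(u,Lu)|_{\overline{B_1}}\,:\,
u\in C_0^\infty(B_R,{\mathbb C}),\ \|u\|_{C^k(\R^n)}\le R^{3N}\big\}.$$
We claim that the distance from $(x^\beta/\beta!,0)$ to $\mathcal C$ is less
than $e^{-N^2}$. This is enough: if $u$ is the real part of a function given
by the claim, we take $u_\beta:=u-v$, where $v\in C_0^\infty(B_2)$ is given
by Lemma~\ref{SOLV} with $g=Lu$.

Suppose that the claim is false. Note that
$\|x^\beta/\beta!\|_{C^\ell(B_1)}\le1$. By the Hahn--Banach theorem, there
are linear functionals $\mu$ and $w$ on $C^\infty(\overline{B_1})$, of norm
at most~$1$ with respect to $C^\ell(B_1)$, such that
$|\langle\mu,x^\beta/\beta!\rangle|\ge e^{-N^2}$ and
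\begin{equation}\label{HB}
|\langle\mu,u\rangle-\langle w,Lu\rangle|\le R^{-3N}\|u\|_{C^k(\R^n)}
\quad\mbox{for all }u\in C^\infty_0(B_R,{\mathbb C}).
\end{equation}
Let $d:=3N$ and
$$P(\xi):=\sum_{|\gamma|\le d}\langle\mu,x^\gamma/\gamma!\rangle
(i\xi)^\gamma,\qquad
Q(\xi):=\sum_{|\gamma|\le d}\langle w,x^\gamma/\gamma!\rangle
(i\xi)^\gamma.$$
Let $M$ and $r$ be given by Proposition~\ref{KEY}. By \eqref{DB},
$T(Nr)\ge\Lambda^{-1}N^{-\alpha}e^{-3C_1N}>T(R)$ if $C_0$ is large. Hence
$Nr<R$. Also, $r\ge e^N$ gives $M(r)\ge e^{-N^2}r^{-N}\ge r^{-2N}$, and
therefore
\begin{equation}\label{SM}
R^{-3N}\le r^{-3N}\le e^{-N^2}M(r).
\end{equation}

We use an Ehrenpreis cutoff $\chi_N\in C_0^\infty(B_1,[0,1])$, with
$\chi_N=1$ in $B_{1/2}$ and $|\partial^\gamma\chi_N|\le(CN)^{|\gamma|}$ for
$|\gamma|\le d+1$. It is obtained by convolving $1_{B_{3/4}}$ with $d+1$
mollifiers of radius $1/(5d+5)$. Fix $\xi$ with $|\xi|\le1/r$, and let
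$u(x):=\chi_N(x/R)e^{i\xi\cdot x}$. Then $\|u\|_{C^k(\R^n)}\le C$. In
$\overline{B_1}$ we have $u=e^{i\xi\cdot x}$ and
$Lu=\psi(\xi)e^{i\xi\cdot x}+\phi$, where
$$\phi(x):=\int_{\{|y|\ge R/4\}}\Big(1-\chi_N\Big(\frac{x+y}R\Big)\Big)
e^{i\xi\cdot(x+y)}\,d\nu(y).$$
Since $N/R<1/r$, condition \eqref{H2} gives
$$|\partial^\gamma\phi|\le\Lambda^2\,T(R)\,(C/r)^{|\gamma|}
\quad\mbox{ for }|\gamma|\le d+1.$$

If $g_d$ is the Taylor polynomial of degree $d$ at the origin of a smooth
function~$g$, then
$$\|g-g_d\|_{C^\ell(B_1)}\le e^n\max_{|\gamma|=d+1}\,
\sup_{B_1}|\partial^\gamma g|.$$
For $g=e^{i\xi\cdot x}$, this gives
$$|\langle\mu,e^{i\xi\cdot x}\rangle-P(\xi)|+
|\langle w,e^{i\xi\cdot x}\rangle-Q(\xi)|\le Cr^{-3N}.$$
For $g=\phi$, recalling \eqref{SM}, it gives
$$|\langle w,\phi\rangle|\le C^N\,T(R)\Big(\sum_{|\gamma|\le d}
|\langle w,x^\gamma/\gamma!\rangle|\,r^{-|\gamma|}+r^{-3N}\Big)
\le C^N\,T(R)\,M(r).$$
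We insert these bounds in \eqref{HB} and use \eqref{SM} again. We conclude
that
$$\sup_{|\xi|\le1/r}|P-\psi Q|\le\big(Ce^{-N^2}+C^Ne^{-C_0N}\big)M(r).$$
If $C_0$ and $N_0$ are large, the right side is less than $e^{-3C_1N}M(r)$.
This contradicts the choice of $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Let $N\ge\max\{N_0,8\}$ be an integer with $T(R)\le e^{-C_0N}$. We extend
$f$ and set $g:=\Pi_{N/8}f$. Then $\|f-g\|_{C^k}\le CN^{-m}$ by \eqref{JB}.
Moreover $\hat g$ is supported in $B_{N/8}$ and $\|\hat g\|_{L^1}\le CN^n$.

For $|\xi|\le N/8$, the function $e^{i\xi\cdot x}$ differs in $C^k(B_1)$
from its Taylor polynomial of degree $N$ by at most
$(N/8)^{N+1}/(N+1-k)!\le CN^k(e/8)^N$. So the Taylor polynomial $g_N$ of $g$
satisfies $\|f-g_N\|_{C^k(B_1)}\le CN^{-m}$. Also,
$$\sum_{|\beta|\le N}|\partial^\beta g(0)|\le CN^{N+2n}.$$
Let $u:=\sum_{|\beta|\le N}\partial^\beta g(0)\,u_\beta$, with $u_\beta$ as
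in Proposition~\ref{MON}. Then $u\in C_0^\infty(B_R)$ and $Lu=0$ in $B_1$.
Since $R\ge e^N$, for large $N$ we have
\begin{gather*}
\|f-u\|_{C^k(B_1)}\le CN^{-m}+CN^{N+2n}e^{-N^2}\le CN^{-m},\\
\|u\|_{C^k(\R^n)}\le CN^{N+2n}R^{3N}\le R^{4N}.
\end{gather*}
The theorem follows by taking $N:=\lceil C'\epsilon^{-1/m}\rceil$, with $C'$
large in terms of $n$, $k$, $m$ and $\Lambda$.
\end{proof}

\section{Sums of Bessel kernels and proof of Theorem~\ref{OPT}}\label{S4}

Let $Y$ be the Bessel kernel, defined by $\hat Y(\xi)=(1+|\xi|^2)^{-1}$. It
is positive and radially decreasing, has unit mass, and decays
exponentially. Away from the origin it is smooth and $\Delta Y=Y$. Fix
$s\in(0,1)$. Given positive summable weights $\lambda_j$ and increasing
radii $\rho_j>0$, we set $Y_j(y):=\rho_j^{-n}Y(y/\rho_j)$ and, for
$1\le J\le\infty$,
$$K_J(y):=\frac{\chi(4y)}{|y|^{n+2s}}+
\big(1-\chi(4y)\big)\sum_{0\le j<J}\lambda_jY_j(y),\qquad K:=K_\infty.$$
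These kernels are smooth away from the origin, by interior estimates for the
equations $\Delta Y_j=\rho_j^{-2}Y_j$. We use two choices of the parameters.
\medskip

\noindent\emph{General tails.} Let $\rho_0:=1$, let $\rho_{j+1}$ be the
first of the numbers $2\rho_j,4\rho_j,\dots$ at which
$T_0\le T_0(\rho_j)/2$, and let $\lambda_j:=T_0(\rho_j)$. Thus
$c\lambda_j\le\lambda_{j+1}\le\lambda_j/2$. The tail of $K$ is
$$T(r)=\sum_j\lambda_jZ(r/\rho_j),\qquad\mbox{where }
Z(t):=\int_{\{|y|\ge t\}}Y.$$
Let $i$ be the first index with $\rho_i\ge r$, so that
$cT_0(r)\le\lambda_i\le T_0(r)$. The terms with $j\ge i$ add up to at most
$2T_0(r)$. Since $T_0$ is doubling and $Z$ decays exponentially, each term
with $j<i$ is at most $CT_0(r)\rho_j/r$. Hence $T(r)\le CT_0(r)$. Conversely,
the part of $Y_i$ outside $B_{\rho_i}$ already gives
\begin{equation}\label{LOW}
T(r)\ge Z(1)\lambda_i\ge cT_0(r).
\end{equation}

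\noindent\emph{The tail $r^{-2s}$.} Here we discretize the resolvent formula
for the fractional Laplacian, as is done in numerical analysis \cite{BP}. By
scaling, there is $a>0$ such that
$$|y|^{-n-2s}=a\int_0^\infty\rho^{-n-2s}\,Y(y/\rho)\,\frac{d\rho}\rho.$$
Let $\rho_j:=\rho_0h^j$, with $h>1$, and $\lambda_j:=a\rho_j^{-2s}\log h$.
Since $Y$ is radially decreasing, comparison of the sum with the integral
gives
$$\frac a{h^{n+2s}}\int_{\rho_0/|y|}^{\rho_{J-1}/|y|}
\rho^{-n-2s}\,Y(e_1/\rho)\,\frac{d\rho}\rho
\le|y|^{n+2s}\sum_{j<J}\lambda_jY_j(y)\le h^{n+2s}.$$
The sum enters $K_J$ only where $|y|\ge1/8$. So, if $h$ is close to $1$ and
$\rho_0$ is small,
\begin{equation}\label{PT}
K\mbox{ satisfies \eqref{CLOSE} everywhere, and $K_J$ does for }
|y|\le c\rho_J.
\end{equation}

With either choice, $\rho_{j+1}\ge h\rho_j$ for some $h>1$, and
$T_0(\rho_j)$ decays exponentially in $j$. In the rest of this section,
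constants do not depend on $J$, $R$ or $\epsilon$.
\medskip

We now build a test function that annihilates $Y_0,\dots,Y_{J-1}$. Fix a
nonnegative $\sigma\in C_0^\infty(B_{1/4})$ of unit mass, and let
$$\hat\phi(\xi):=\hat\sigma(\xi/J-e_1)^J,\qquad
w:=\prod_{j<J}(\rho_j^{-2}-\Delta)\,\phi.$$
The function $\phi$ is $e^{iJx_1}$ times the $J$-fold convolution of
$J^n\sigma(Jx)$. So $\phi$ and $w$ are smooth and supported in $B_{1/4}$,
and $\|\phi\|_{L^1}=1$. For $|x|\ge1/2$ we have
\begin{equation}\label{KILL}
Y_i*w(x)=\prod_{j<J}(\rho_j^{-2}-\rho_i^{-2})\;Y_i*\phi(x).
\end{equation}
The product vanishes if $i<J$, and lies between $0$ and
$\prod_{j<J}\rho_j^{-2}$ otherwise. The next lemma uses the fact that $w$ is
concentrated at frequencies of size at most $CJ$.

\begin{lemma}\label{TEST}
Let $\mu\in L^2(\R^n)$ vanish outside $B_1$, and suppose that
$\hat\mu=p\hat w-\hat\tau$, where
$$|p(\xi)|\le C(1+|\xi|^2),\qquad p(Je_1)\ge1,\qquad
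\|\tau\|_{L^1}+\|\tau\|_{L^2}\le1.$$
There is $c_*>0$, independent of $J$, such that for all large $J$ there is a
real $f$ in the unit ball of $C^{k+m}(\overline{B_1})$ with the following
property: if $u$ is real and $\|f-u\|_{C^k(B_1)}\le c_*J^{-m}$, then
$|\int\mu u|\ge c_*J^{-m}$.
\end{lemma}

\begin{proof}
Let $\|\mu\|_*$ be the supremum of $|\int\mu g|$ over all real $g$ with
$\|g\|_{C^k(B_1)}\le1$. Since $\hat w(Je_1)\ge J^{2J}$, testing with
$\cos(Jx_1)$ and $\sin(Jx_1)$ gives, for large $J$,
\begin{equation}\label{BIG}
\|\mu\|_*\ge\frac{J^{2J}-1}{2J^k}\ge1.
\end{equation}
Since $|\hat\sigma(\eta)|\le C|\eta|^{-4}$, there is $C_*\ge1$ such that,
for $J\ge1/\rho_0$ and $|\xi|\ge2J$,
$$|\hat w(\xi)|\le\big(2|\xi|^2\cdot CJ^4|\xi|^{-4}\big)^J
\le J^{2J}\big(C_*J/|\xi|\big)^{2J}.$$
Let $N:=4C_*J$. Choose a real $g\in C^k(\overline{B_1})$ of norm at most $1$
with $|\int\mu g|\ge\|\mu\|_*/2$, and extend it. By Plancherel's theorem and
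\eqref{BIG}, for large $J$,
$$\Big|\int\mu\,(g-\Pi_Ng)\Big|\le C\|\hat\mu\|_{L^2(\{|\xi|\ge N/2\})}
\le C\big(1+J^{2J+2+n/2}\,4^{-J}\big)\le\frac{\|\mu\|_*}4.$$
By \eqref{JB}, $f:=8c_*J^{-m}\Pi_Ng$ lies in the unit ball of $C^{k+m}$ if
$c_*$ is small. It satisfies $|\int\mu f|\ge2c_*J^{-m}\|\mu\|_*$. Hence
$|\int\mu u|\ge c_*J^{-m}\|\mu\|_*\ge c_*J^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{OPT}]
Let $L_J$ and $\psi_J$ be the operator and the symbol associated with~$K_J$.
We have $0\le\psi_J\le\psi\le C(1+|\xi|^2)$. Since $K_J=|y|^{-n-2s}$ in
$B_{1/8}$, we also have $\psi_J(Je_1)\ge1$ for large $J$.

Let $J$ be the largest even integer with $\epsilon\le c_*J^{-m}$. It is
large and comparable to $\epsilon^{-1/m}$ if $\epsilon_0$ is small. If $c$
is also small, then $T_0(\rho_{J/2})<\exp(-c\epsilon^{-1/m})\le T_0(R)$, and
so
\begin{equation}\label{RR}
R<\rho_{J/2}\le h^{-J/2}\rho_J.
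\end{equation}

To prove (a), let $\mu:=1_{B_1}Lw$ and $\tau:=Lw-\mu$. Outside $B_1$ we have
$Lw=-\sum_i\lambda_iY_i*w$. Moreover, $K$ is bounded and integrable outside
$B_{1/2}$. So \eqref{KILL} and \eqref{RR} give
$$\|\tau\|_{L^1}+\|\tau\|_{L^2}\le C\prod_{j<J}\rho_j^{-2}
\le CR^{-J}\prod_{j<J/2}(\rho_0h^j)^{-2}\le e^{-J}R^{-J}$$
for large $J$. Take $f$ from Lemma~\ref{TEST}, with $p=\psi$. If $u$ is as
in (a), then $\int u\,Lw=0$, and hence
$$c_*J^{-m}\le\Big|\int\mu u\Big|=\Big|\int\tau u\Big|
\le e^{-J}R^{-J}\|u\|_{L^\infty(\R^n)}.$$
Thus $\|u\|_{L^\infty(\R^n)}\ge R^J$ for large $J$, which proves (a).

To prove (b), let
$$\tilde K(y):=K_J(y)+\Big(1-\chi\Big(\frac y{4R}\Big)\Big)
\big(K(y)-K_J(y)\big).$$
Then $K_J\le\tilde K\le K$, with $\tilde K=K_J$ in $B_{2R}$ and $\tilde K=K$
outside $B_{4R}$. By \eqref{RR}, the ratio $4R/\rho_J$ is as small as we
wish. So no $Y_i$ has been changed outside $B_{\rho_i}$, and \eqref{LOW}
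remains true for $\tilde K$. In the case $T_0=r^{-2s}$, \eqref{PT} shows
that $\tilde K$ satisfies \eqref{CLOSE}. In both cases the tails of $K$ and
$\tilde K$ are uniformly comparable to $T_0$, and \eqref{H1} and \eqref{H2}
hold with a uniform $\Lambda$.

Let $\kappa:=\int(\tilde K-K_J)\in[0,C]$ and $\mu:=L_Jw+\kappa w$. By
\eqref{KILL}, $\mu$ vanishes outside $B_1$. Moreover,
$$\tilde Lw=\mu-(\tilde K-K_J)*w=\mu\quad\mbox{ in }B_R.$$
Hence $\int\mu u=0$ whenever $u$ is $\tilde L$-harmonic in $B_1$ and
vanishes outside $B_R$. Lemma~\ref{TEST}, with $p=\psi_J+\kappa$ and
$\tau=0$, provides the required $\tilde f$.
\end{proof}

\section{Balls of fixed radius and proof of Theorem~\ref{RAD}}\label{S5}

For $1<R\le\infty$, let $\mathcal W_R$ be the space of distributions $w$
supported in $\overline{B_1}$ such that $L^*w=0$ in
$B_R\setminus\overline{B_1}$. We use the usual duality between approximation
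and uniqueness, as in \cite{GSU}.

\begin{lemma}\label{DUAL}
Assume \eqref{H1} and \eqref{H2}. A number $R\in(1,\infty)$ is a universal
radius if and only if $\mathcal W_R=\{0\}$. Moreover,
$\mathcal W_\infty=\{0\}$.
\end{lemma}

\begin{proof}
By extension and \cite[Theorem 2.3.3]{H}, the distributions supported in
$\overline{B_1}$ are the linear functionals on $C^\infty(\overline{B_1})$
that are continuous for some $C^j(B_1)$ norm.

Let $\mathcal W_R=\{0\}$. If $\mu$ and $w$ are such functionals and
$\langle\mu,u\rangle=\langle w,Lu\rangle$ for all $u\in C_0^\infty(B_R)$,
then $w\in\mathcal W_R$, so $w=0$ and $\mu=0$. Thus the pairs $(u,Lu)$ are
dense in $C^\ell(\overline{B_1})\times C^\ell(\overline{B_1})$. We
approximate $(f,0)$, for smooth $f$, and correct the error by
Lemma~\ref{SOLV}. This shows that $R$ is universal.

Conversely, let $R$ be universal or $R=\infty$, and let $w\in\mathcal W_R$.
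The restriction $\mu$ of $L^*w$ to $B_R$ is supported in $\overline{B_1}$.
It annihilates all $u\in C_0^\infty(B_R)$ with $Lu=0$ in $B_1$. These
functions are dense in every $C^j(\overline{B_1})$, by assumption or by
Theorem~\ref{MAIN}, so $\mu=0$. Then $\langle w,Lv\rangle=0$ for all
$v\in C^\infty_0(B_R)$, and $w=0$ by Lemma~\ref{SOLV}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RAD}]
All the operators in the statement satisfy \eqref{H1} and \eqref{H2} for
some $\Lambda$.

(i) Let $w\in\mathcal W_R$. Take $\varphi(z):=\zeta(|z|)p(z)$, where $p$ is
a polynomial and $\zeta\in C^\infty_0((1,\infty))$. For $x$ near
$\overline{B_1}$, we make the change of variable $\rho=|x+t\omega|$, that is
$$t=t(\rho,x,\omega):=-x\cdot\omega+\sqrt{\rho^2-|x|^2+(x\cdot\omega)^2}.$$
We find that $L\varphi(x)=-\int\zeta(\rho)V(\rho,x)\,d\rho$, where
$$V(\rho,x):=\int_{S^{n-1}}p(x+t\omega)\,t^{-1-2s}\,\partial_\rho t\;
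d\sigma(\omega).$$
Near any $\rho>1$, the map $\rho\mapsto V(\rho,\cdot)$ extends
holomorphically, with values in $C^\infty(\overline{B_1})$. So
$\langle w,V(\rho,\cdot)\rangle$ is real analytic in $(1,\infty)$. It
vanishes in $(1,R)$ because $w\in\mathcal W_R$, hence it vanishes
identically. Thus $L^*w$ annihilates all the functions $\varphi$ above. By
the Weierstrass theorem, they are dense in
$C_0^\infty(\R^n\setminus\overline{B_1})$. So
$w\in\mathcal W_\infty=\{0\}$, and $R$ is universal.

(ii) Suppose that $\mathcal W_R\ne\{0\}$ for every finite $R$. Fix
$0\ne w\in\mathcal W_4$ and write $L^*w=\tau_-+\mu+\tau_+$, with supports in
$(-\infty,-4]$, $[-1,1]$ and $[4,\infty)$ respectively. Given $R>4$, take
$0\ne w'\in\mathcal W_R$. The distribution $w'*L^*w=w*L^*w'$ vanishes in
$(2,R-1)$, where it equals $w'*\tau_+$. Since $w'*\tau_+$ also vanishes in
$(-\infty,3)$, it vanishes in $(-\infty,R-1)$.

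By the theorem of supports \cite[Theorem 4.3.3]{H}, the convex hulls of the
supports of compactly supported distributions add under convolution. We
apply this after cutting off $\tau_+$ beyond $R+1$, and we find that
$\tau_+=0$ in $(-\infty,R-2)$. As $R$ is arbitrary, $\tau_+=0$. In the same
way $\tau_-=0$. So $w\in\mathcal W_\infty$, contradicting Lemma~\ref{DUAL}.

(iii) Let $k_0(y):=\max\{|y|,1/8\}^{-n-2s}$ and $\mathcal Q_j:=[-j,j]^n$.
Take $\eta\in C^\infty(\R)$, positive in $(0,\infty)$ and zero elsewhere.
For $j\ge1$, the function $\omega_j(y):=\sum_{i=1}^n\eta(|y_i|-j)$ is smooth
and even, and it vanishes exactly on $\mathcal Q_j$. We choose even
polynomials $p_j$ such that $S_j:=p_0+\sum_{i=1}^j\omega_ip_i$ satisfies
\begin{equation}\label{IND}
|S_j-k_0|<\theta k_0
\end{equation}
in $\mathcal Q_{j+1}$. For $j=0$ we use the Weierstrass theorem. Given
$S_j$, take an even continuous $\zeta:\R^n\to[0,1]$ that vanishes near
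$\mathcal Q_{j+1}$ and equals $1$ wherever \eqref{IND} fails. Then
$S_j+\zeta(k_0-S_j)$ satisfies \eqref{IND} everywhere. So it is enough to
take for $p_{j+1}$ a sufficiently good uniform approximation, on
$\mathcal Q_{j+2}$, of the even continuous function
$\zeta(k_0-S_j)/\omega_{j+1}$.

The limit $S$ of the $S_j$ equals $S_j$ in $\mathcal Q_{j+1}$. Hence
$$K(y):=\chi(4y)|y|^{-n-2s}+\big(1-\chi(4y)\big)S(y)$$
is even, is smooth away from the origin, and satisfies \eqref{CLOSE}. In
each ball $B_{R+1}$, the function $S$ is a finite sum of polynomials
multiplied by functions of a single coordinate. Each term is a polynomial in
$y_1$ or in $y_2$, so $(\partial_1\partial_2)^dS=0$ there for some $d$. Let
$0\ne\phi\in C_0^\infty(B_{1/4})$ and $w:=(\partial_1\partial_2)^d\phi$.
Then $w\ne0$ and $L^*w=-S*w=0$ in $B_R\setminus\overline{B_1}$. By
Lemma~\ref{DUAL}, no $R$ is universal.
\end{proof}

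\begin{thebibliography}{99}

\bibitem{BS} D. Berger and R. L. Schilling, \emph{On the unique continuation
principle for a class of translation invariant nonlocal operators},
arXiv:2604.02357.

\bibitem{BP} A. Bonito and J. E. Pasciak, \emph{Numerical approximation of
fractional powers of elliptic operators}, Math. Comp. \textbf{84} (2015),
2083--2110.

\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, \emph{On an extremal problem
for polynomials in $n$ variables}, Math. USSR-Izv. \textbf{7} (1973),
345--356.

\bibitem{CDV} A. Carbotti, S. Dipierro and E. Valdinoci, \emph{Local density
of solutions to fractional equations}, De Gruyter, Berlin, 2019.

\bibitem{CGR} G. Covi, M. \'A. Garc\'ia-Ferrero and A. R\"uland, \emph{On
the Calder\'on problem for nonlocal Schr\"odinger equations with
homogeneous, directionally antilocal principal symbols}, arXiv:2109.14976.

\bibitem{DSV} S. Dipierro, O. Savin and E. Valdinoci, \emph{All functions
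are locally $s$-harmonic up to a small error}, J. Eur. Math. Soc.
\textbf{19} (2017), 957--966.

\bibitem{DSV2} S. Dipierro, O. Savin and E. Valdinoci, \emph{Local
approximation of arbitrary functions by solutions of nonlocal equations},
arXiv:1609.04438.

\bibitem{GR} M. \'A. Garc\'ia-Ferrero and A. R\"uland, \emph{On two methods
for quantitative unique continuation results for some nonlocal operators},
arXiv:2003.06402.

\bibitem{GSU} T. Ghosh, M. Salo and G. Uhlmann, \emph{The Calder\'on problem
for the fractional Schr\"odinger equation}, Anal. PDE \textbf{13} (2020),
455--475.

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial
differential operators I}, second edition, Springer, Berlin, 1990.

\bibitem{I} V. Isakov, \emph{Inverse source problems}, Amer. Math. Soc.,
Providence, 1990.

\bibitem{Kr} N. V. Krylov, \emph{On the paper ``All functions are locally
$s$-harmonic up to a small error'' by Dipierro, Savin, and Valdinoci},
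arXiv:1810.07648.

\bibitem{N} D. J. Newman, \emph{Rational approximation to $|x|$}, Michigan
Math. J. \textbf{11} (1964), 11--14.

\bibitem{RS1} A. R\"uland and M. Salo, \emph{The fractional Calder\'on
problem: low regularity and stability}, arXiv:1708.06294.

\bibitem{RS2} A. R\"uland and M. Salo, \emph{Exponential instability in the
fractional Calder\'on problem}, arXiv:1711.04799.

\bibitem{RS3} A. R\"uland and M. Salo, \emph{Quantitative approximation
properties for the fractional heat equation}, arXiv:1708.06300.

\bibitem{Ry} V. S. Rychkov, \emph{On restrictions and extensions of the
Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains},
J. London Math. Soc. \textbf{60} (1999), 237--257.

\bibitem{Se} R. T. Seeley, \emph{Extension of $C^\infty$ functions defined
in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

\end{thebibliography}

\end{document}
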